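\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\st}{\operatorname{st}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{Folds with Accumulating Parameters:\\
Equivalence is Decidable under Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folds with accumulating parameters are known in automata theory as
deterministic macro tree transducers. Whether their equivalence is
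decidable is a long-standing problem. Engelfriet and Maneth solved it for
programs of linear size increase. We solve it for programs of polynomial
size increase. In fact it suffices that one of the two programs produces
polynomially many leaves, a condition that is itself decidable. The inputs
are arbitrary trees, and there is no syntactic restriction on nesting
calls or copying parameters. The proof interprets second-order terms by
triangular matrices, and shows that two inequivalent programs already
differ on an input of computably bounded Strahler number. As a
consequence, it is decidable whether two such folds define the same
function on a cyclic datatype modulo bisimulation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two structurally recursive programs can compute the same function in
quite different ways. Consider the following functions on binary trees,
with accumulating parameters written in square brackets.
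\begin{verbatim}
  size (leaf)[y]        = S(y)
  size (node(l,r))[y]   = size(r)[size(l)[y]]

  upto (leaf)[y,z]      = y :: z
  upto (node(l,r))[y,z] = upto(l)[y, upto(r)[size(l)[y], z]]

  upto'(leaf)[y,z]      = y :: z
  upto'(node(l,r))[y,z] = upto'(r)[y, upto'(l)[size(r)[y], z]]
\end{verbatim}
If \texttt{t} has $n$ leaves, both sides of
\begin{equation}\label{eq:intro}
 \texttt{upto(t)[0,nil]}\;=\;\texttt{upto'(t)[0,nil]}
\end{equation}
are the list $0,1,\dots,n-1$. The two sides traverse \texttt{t} in
opposite directions. Both copy a parameter, nest recursive calls and
produce output of quadratic size. This paper gives an algorithm for such
equations.

\subsection{Equations between functions}
Hamana \cite{Ham17} describes cyclic datatypes and their folds by
second-order algebraic theories. He decides an equation by normalising
its two sides and comparing the results up to bisimulation. A fold applied
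to a free variable is a normal form, so this method cannot establish
(\ref{eq:intro}), whose proof needs induction on \texttt{t}. Yet equations
quantified over all inputs are the ones that justify program
transformations.

The programs above are folds whose values are terms with parameters, and
whose algebras use second-order substitution. Such folds are the total
deterministic \emph{macro tree transducers} \cite{EV85}. Their equivalence
problem goes back to around 1980 \cite{Eng80,Man14}. We prove the
following result (Thm.~\ref{th:main}).
\begin{quote}\itshape
Equivalence of two such programs is decidable whenever, for at least one
of them, the number of output leaves is bounded by a polynomial in the
input size.
\end{quote}

\subsection{Proof by bounding counterexamples}
A term is determined by the sum of its branches, which is a polynomial in
non-commuting letters. Substitution acts on these polynomials by sums and
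products. After replacing the letters by matrices of a fixed size, we can
decide equality on all inputs using Hilbert's basis theorem. The
difficulty is to choose the size, since our matrices of any one size fail
to separate all trees.

We measure trees by their \emph{Strahler number} $\st$, and argue in three
steps.
\begin{enumerate}
\item Outputs of Strahler number at most $\kappa$ are separated by
triangular matrices of size $2\kappa+2$.
\item Under polynomial growth, an input $t$ gives outputs with
$\kappa=O(\st(t)+1)$.
\item A suitably minimal counterexample $t$ has
$\st(t)\le\log_2(\kappa+1)+O(1)$.
\end{enumerate}
The last two estimates bound both $\st(t)$ and $\kappa$, and the first
then gives the matrix size.

The third step is the main one. An input of large Strahler number has
exponentially many disjoint complicated subtrees. Each summand of the
matrix test sees all but $O(\kappa)$ of them only through letter counts.
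As far as letter counts can tell, a complicated subtree is a linear
combination of simpler ones. Hence the test on $t$ is a linear combination
of tests on simpler inputs.

\subsection{Previous approaches: equivalence of tree transducers}
Equivalence is decidable for folds without parameters \cite{Esi81}, and
for non-nested programs in which parameters and results use separate
constructors \cite{CF82,SPM19}. Engelfriet and Maneth \cite{EM06} proved
decidability for linear size increase, using MSO definability and Parikh's
theorem. Seidl, Maneth and Kemper \cite{SMK18} used polynomial ideals to
decide equivalence of top-down tree-to-string transducers. Their theorem
covers macro tree transducers with monadic output, that is, with a single
output leaf.

\subsection{Novelty of this paper}
Our class contains both the linear size class and the monadic output
class. To our knowledge, decidability was not known for quadratic size
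increase. Printing a tree as a string does not reduce this case to
\cite{SMK18}, because a parameter may occur unboundedly often and
substitution is then no longer a fixed concatenation. We do not settle the
unrestricted problem. It remains open when both programs produce
exponentially many leaves.

\subsection{Organisation}
Programs are defined in \S\ref{sec:fold}, and their matrix semantics in
\S\ref{sec:sem}. We bound the Strahler numbers of outputs in
\S\ref{sec:growth} and those of minimal counterexamples in
\S\ref{sec:min}. The decision procedure follows in \S\ref{sec:dec}.
Examples, related work and conclusions occupy
\S\ref{sec:ex}--\S\ref{sec:conc}.

\section{Folds with Accumulating Parameters}\label{sec:fold}

\subsection{Programs}
Fix finite ranked signatures $\Sigma$ for inputs and $\Delta$ for outputs.
Trees are finite unless stated otherwise, and $|t|$ is the number of nodes
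of $t$. A \emph{colouring} is a finite $\Sigma$-algebra $\Gamma$ in which
every element is the value of a tree. That value is the \emph{colour} of
the tree. Colours express regular look-ahead and the sorts of a
many-sorted datatype.

\begin{definition}
A \emph{program} consists of a colouring and a finite set $Q$ of
\emph{states}, each with an arity $k_q\ge0$. For every state $q$, every
$r$-ary $\sigma\in\Sigma$ and every choice of colours for
$x_1,\dots,x_r$, it has one rule
\[
 q(\sigma(x_1,\dots,x_r))[y_1,\dots,y_{k_q}]=e,
 \qquad
 e::=y_j\mid d(e,\dots,e)\mid q'(x_i)[e,\dots,e],
\]
where $d\in\Delta$ and $q'\in Q$. A state of arity $0$ is designated as
the main state.
\end{definition}

By recursion on $t$, the rules define a $\Delta$-term $q(t)$ in the
variables $y_1,\dots,y_{k_q}$. Here $F[s_1,\dots,s_k]$ denotes
substitution of $s_j$ for $y_j$ in $F$. Let $L$ be a regular set of
inputs. Two programs with main states $p_1,p_2$ are \emph{equivalent on
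$L$} if $p_1(t)=p_2(t)$ for all $t\in L$. A program with main state $p$
has \emph{polynomial leaf growth on $L$} if the number of leaves of $p(t)$
is bounded by a polynomial in $|t|$ for $t\in L$. This allows outputs of
exponential height.

\subsection{Normal programs}
For a term $F$ and $j\ge1$, let $n_j(F)$ count the occurrences of $y_j$.
Let $n_0(F)$ count the constant leaves. Then
\begin{equation}\label{eq:count}
 n_j(F[\vec s\,])=[j=0]\,n_0(F)+\sum_{i\ge1}n_i(F)\,n_j(s_i),
\end{equation}
where $[j=0]$ is $1$ if $j=0$ and $0$ otherwise.

\begin{definition}
In a \emph{normal program}, each state $q$ has a colour. It is defined and
called only on trees $t$ of that colour, and
\begin{itemize}
\item[(N1)] every parameter of $q$ occurs in $q(t)$;
\item[(N2)] for $0\le j\le k_q$, the number $\min(2,n_j(q(t)))$ does not
depend on $t$.
\end{itemize}
A parameter of $q$ is \emph{simple} if it occurs once in $q(t)$, and
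\emph{multiple} otherwise.
\end{definition}

\begin{lemma}\label{lem:normal}
Given two programs and a regular set $L$, one can compute a normal program
in which $L$ is a union of colour classes and which, for each colour, has
two nullary states computing the given functions on the trees of that
colour.
\end{lemma}
\begin{proof}
Take the disjoint union of the programs, with the product of their
colourings and a finite algebra recognising $L$. Truncation at $2$ is
compatible with sums and products. By (\ref{eq:count}), the vector
$(\min(2,n_j(q(t))))_{q,j}$ can therefore be added to the colour. Split
each state into one copy per colour. In each copy delete the parameters
that do not occur, and delete the corresponding arguments from its calls.
\end{proof}

In \S\ref{sec:sem}--\S\ref{sec:min} the program is normal.

\subsection{Cyclic inputs}\label{sec:cyclic}
Suppose both signatures contain a constant $\bot$. A closed term with the
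cycle constructor $\mathsf{cy}$ unfolds to a possibly infinite tree, where
$\mathsf{cy}(x.x)$ unfolds to $\bot$. For datatypes without branching
axioms, bisimilarity is equality of these unfoldings \cite{BE93,Ham17}.

Call a program \emph{strict} if it has only one colour and has the rules
$q(\bot)[\vec y\,]=\bot$. Order trees by replacement of $\bot$ with
subtrees. By induction, each $q$ is monotone, so it extends continuously
to infinite trees. We take this extension as the meaning of the fold on
cyclic data. Its values need not be regular trees.

\begin{proposition}\label{prop:cyclic}
Two strict programs agree on all cyclic inputs if and only if they agree
on all finite $\Sigma$-trees.
\end{proposition}
\begin{proof}
Finite trees are particular cyclic inputs. Conversely, the value on an
infinite tree is the supremum of the values on its finite truncations.
\end{proof}

\section{Matrix Semantics of Folds}\label{sec:sem}

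\subsection{Strahler numbers}
The \emph{Strahler number} of a leaf is $0$. That of an inner node is the
maximum over its children, plus $1$ if at least two children attain the
maximum. For a rooted tree $T$, let $\st(T)$ be the number at the root. It
is the largest height of a complete binary tree of which $T$ contains a
subdivision with all edges directed downwards. Thus it is monotone under
inclusion and unchanged by suppressing unary nodes. A \emph{full subtree}
consists of a node and all its descendants. We need the following
elementary facts; see \cite{ELS14} for background.

\begin{lemma}\label{lem:st}
Let $T$ be a rooted tree.
\begin{itemize}
\item[\rm(a)] If $\st(T)\ge h+m$, then $T$ has $2^m$ disjoint full
subtrees of Strahler number at least $h$. It also has a branch with $m$
nodes that each have two children of Strahler number at least $h$.
\item[\rm(b)] If $T$ is obtained from $T_0$ by attaching trees of Strahler
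number at most $h$ as new children, then $\st(T)\le\st(T_0)+h+1$.
\item[\rm(c)] If $T$ is the union of two subtrees $T_1,T_2$ containing the
root, then $\st(T)\le\st(T_1)+\st(T_2)+1$.
\item[\rm(d)] Suppose the nodes are divided into consecutively numbered
layers of at most $w$ nodes, and every edge joins equal or adjacent
layers. Then $\st(T)\le2w$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use the top $m$ levels of the subdivided binary tree. Part (b)
follows by induction on $T_0$.

For (c), divide the leaves of a complete binary tree of height $h$ into
two classes. Let $r_1,r_2$ be the Strahler numbers of the trees they span
with the root, taking $-1$ for an empty class. It suffices to show
$r_1+r_2\ge h-1$. This is clear if a class is empty. Otherwise apply
induction to the two halves. If their values of $r_1$ agree, then $r_1$
increases at the root. If they differ, take $r_1$ from the half where it
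is larger and $r_2$ from the other half.

For (d), use induction on $w$, and suppose $\st(T)=h\ge2$. Choose a simple
undirected path from the first occupied layer to the last. By (a), there
are four disjoint full subtrees of Strahler number at least $h-2$. The
path has an endpoint in each of these that it meets, so it misses one.
That subtree has at most $w-1$ nodes per layer. Hence $w\ge2$ and
$h-2\le2(w-1)$.
\end{proof}

\subsection{Branch polynomials}
Let $A$ consist of the constants of $\Delta$ and the pairs $(d,i)$, where
$d\in\Delta$ and $i$ is an argument position of $d$. As in \cite{Cou83},
we write branches as words over $A$. A branch to a constant ends with that
constant, whereas a variable contributes no letter.

For $j\ge1$, let $P_j(F)\in\ZZ\langle A\rangle$ be the sum of the branches
of $F$ leading to $y_j$. Let $P_0(F)$ be the sum of the branches leading
to constants. Then
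\begin{equation}\label{eq:subst}
 P_j(F[\vec s\,])=[j=0]\,P_0(F)+\sum_{i\ge1}P_i(F)\,P_j(s_i),
\end{equation}
and $P_0$ is injective on closed terms.

For $k\ge0$, take commuting indeterminates $\xi_{a,i}$ $(0\le i\le k)$ and
$\zeta_{a,i}$ $(1\le i\le k)$ for all $a\in A$, and put
$K=\QQ(\xi,\zeta)$. Define a ring homomorphism $\rho_k$ from
$\ZZ\langle A\rangle$ to upper triangular matrices indexed by
$0,\dots,k$ by
\[
 \rho_k(a)_{i,i}=\xi_{a,i},\qquad \rho_k(a)_{i-1,i}=\zeta_{a,i},
\]
with all other entries zero. The next lemma is a Strahler number version
of the isolation argument of Arvind, Mukhopadhyay and Raja \cite{AMR16}.

\begin{lemma}[Separation]\label{lem:sep}
Let $s\ne s'$ be closed terms with $\st(s),\st(s')\le\kappa$. Then
$\rho_k(P_0(s))\ne\rho_k(P_0(s'))$ for every $k\ge2\kappa+1$.
\end{lemma}
\begin{proof}
The support $W$ of $P_0(s)-P_0(s')$ is non-empty and prefix-free. By
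Lemma~\ref{lem:st}(c), its prefix tree has Strahler number at most
$2\kappa+1$. Descend from the root of this tree, choosing a child of
strictly smaller Strahler number at every branching node. We reach a word
$w\in W$ after $m\le2\kappa+1$ choices. No other word of $W$ has the
chosen letters at the $m$ chosen positions.

For any word $u$, the entry $\rho_k(u)_{0,m}$ is a sum of monomials, one
for each choice of $m$ positions in $u$. Such a monomial determines the
positions, through its degrees in the families
$\xi_{\cdot,0},\dots,\xi_{\cdot,m}$, and the letters at these positions,
through its $\zeta$-factors. The monomial of our choice in $w$ therefore
arises from no other word of $W$, and does not cancel.
\end{proof}

\subsection{Deciding a fixed matrix test}
For nullary states $p_1,p_2$ of the same colour, put
\[
 f(t)=P_0(p_1(t))-P_0(p_2(t)).
\]
The following is an instance of the method of \cite{SMK18}. We include the
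short proof.

\begin{proposition}\label{prop:hilbert}
Given $k$, it is decidable whether $\rho_k(f(t))=0$ for all $t$ of that
colour.
\end{proposition}
\begin{proof}
List the entries of all matrices $\rho_k(P_j(q(t)))$ in a vector $u(t)$
over the computable field $K$. By (\ref{eq:subst}),
$u(\sigma(t_1,\dots,t_r))=\Phi(u(t_1),\dots,u(t_r))$ for a computable
polynomial map $\Phi$ determined by $\sigma$ and the colours
$\gamma_1,\dots,\gamma_r$ of the children.

A \emph{certificate} is a family of polynomial ideals $I_\gamma$, one per
colour and given by finite bases, with two properties. First, for every
such $\Phi$ with resulting colour $\gamma$,
\[
 g\circ\Phi\in I_{\gamma_1}(u_1)+\dots+I_{\gamma_r}(u_r)
 \qquad\text{for all }g\in I_\gamma .
\]
Second, the ideal for the colour of $p_1,p_2$ contains the linear forms
giving the entries of $\rho_k(f)$. Both properties can be checked by
Gr\"obner bases. By induction on $t$, a certificate implies that the test
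vanishes everywhere.

Conversely, suppose the test vanishes everywhere. Let $S_\gamma$ be the
set of vectors $u(t)$ for $t$ of colour $\gamma$. Its vanishing ideal
$I_\gamma$ is finitely generated. The tensor product of the rings
$K[u_i]/I_{\gamma_i}$ embeds in the ring of functions on
$S_{\gamma_1}\times\dots\times S_{\gamma_r}$, so these ideals form a
certificate. We may therefore search in parallel for a certificate and for
an input on which the test is non-zero.
\end{proof}

\section{Polynomial Growth and Strahler Numbers}\label{sec:growth}

Fix a nullary state $p$, and in this section discard the states not
reachable from it. Let $n=|Q|$. Let $b\ge2$ bound all arities and the
number of nodes of every right-hand side. We will prove the following.

\begin{theorem}\label{th:growth}
It is decidable whether $p$ has polynomial leaf growth on the trees of its
colour. If it has, one can compute $c$ such that
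\[
 \st(p(t))\le c\,(\st(t)+1)\qquad\text{for all such }t.
\]
Otherwise there are inputs $t_m$ of size $O(m)$ for which $p(t_m)$ has at
least $2^m$ leaves.
\end{theorem}

\subsection{Computation graphs}
We evaluate with shared arguments. For $t=\sigma(t_1,\dots,t_r)$, define
an acyclic multigraph $G(q,t)$ from the syntax tree of the applicable
right-hand side as follows.
\begin{itemize}
\item Add an \emph{entry} node with one edge to the root.
\item Merge all occurrences of $y_j$ into one node, the \emph{exit} $j$.
\item Replace each call $q'(x_i)[e_1,\dots,e_k]$ by a fresh copy of
$G(q',t_i)$. The incoming edge goes to its entry, and its exit $j$
receives one edge to the root of $e_j$.
\end{itemize}
The copies made at all depths of this recursion, together with $G(q,t)$
itself, are the \emph{calls}. They form a tree under inclusion, and each
belongs to a state and a node of $t$. A call can be entered only at its
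entry and left only at its exits. By (N1), all its nodes are reachable
from its entry. The unfolding of $G(q,t)$ is $q(t)$ with additional unary
nodes.

A maximal path from the entry has \emph{end} $j$ if it stops at exit $j$,
and end $0$ if it stops at a constant. A \emph{pair} consists of two
distinct maximal paths. Its \emph{profile} is $(q,j,j')$, where $j,j'$ are
their ends. A \emph{divergence} of two paths is a node that they leave by
different edges. Every pair has one. By (N2), the ends and profiles that
occur in $G(q,t)$ do not depend on $t$.

\subsection{Two causes of exponential growth}
Draw an edge from a profile $\pi$ to a profile $\pi'$ if some pair of
profile $\pi$ restricts, in an immediate subcall, to a pair of profile
$\pi'$. Mark the edge if this can happen with a further divergence outside
that subcall.

In a witness for an edge, we may replace the children of the input by any
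trees of the same colours. Indeed, in each immediate subcall we can choose
new paths with the old ends, keeping equal paths equal and distinct paths
distinct. Thus edges and marks can be computed using one sample tree per
colour. Moreover, an edge $\pi\to\pi'$ extends \emph{every} pair of
profile $\pi'$ to a pair of profile $\pi$, adding boundedly many input
nodes. A marked edge adds at least one divergence.

Call a state $q$, and its calls, \emph{plain} if $q(t)$ has no constant
leaf and all its parameters are simple. Call it \emph{busy} otherwise. A
plain call is a tree with at most $b$ leaves, and all its subcalls are
plain. Call $q$ \emph{doubling} if some $G(q,t)$ contains two different
calls of $q$ on the same input node. This is decidable by reachability on
pairs of states: follow two chains of calls down one input branch, and
record whether they have separated.

\begin{definition}
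The state $p$ is \emph{tame} if no marked edge lies on a cycle and no busy
state is doubling.
\end{definition}

\begin{lemma}\label{lem:exp}
If $p$ is not tame, there are inputs of size $O(m)$ on which it produces
at least $2^m$ leaves.
\end{lemma}
\begin{proof}
It suffices to prove this for some state $q$. A fixed input context makes
$p$ call $q$, and by (N1) this loses no leaves.

Suppose a marked edge lies on a cycle. Going round $m$ times gives an
input of size $O(m)$ and a pair with at least $m$ divergences. By
acyclicity, both paths meet these in the same order. At each divergence we
may follow either path until the next one, or until its end after the
last. This gives at least $2^m$ maximal paths.

Suppose a busy state $q$ is doubling, as witnessed by an input $C[t]$ and
two calls on $t$. Both $t$ and $C[t]$ have the colour of $q$. Hence
$G(q,C^m[t])$ contains $2^m$ disjoint copies of $G(q,t)$. Since $q$ is
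busy, $G(q,t)$ contains a constant or a node of out-degree at least $2$.
In either case the unfolding has at least $2^m$ leaves.
\end{proof}

\subsection{Bounds for tame programs}
Assume from now on that $p$ is tame, and write $G=G(p,t)$.

\begin{lemma}\label{lem:div}
One can compute $\delta$, independent of $t$, such that every pair in $G$
has at most $\delta$ divergences.
\end{lemma}
\begin{proof}
Let the \emph{level} of a profile be the largest number of marked edges on
a walk from it. Levels are finite and computable. We show by induction on
the input that a pair whose profile has level $l$ has at most $b^{l+1}$
divergences. If all of them lie in one immediate subcall, apply induction
there. Otherwise each immediate subcall containing a divergence gives a
marked edge, so it contains at most $b^l$ of them. Each constructor of the
rule contributes at most one, and the rule has at most $b$ nodes.
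\end{proof}

\begin{lemma}\label{lem:calls}
The busy calls of $G$ form a tree $\mathcal B$ with $O(|t|^n)$ nodes, and
\[
 \st(\mathcal B)+1\le n(2n+2)(\st(t)+1).
\]
\end{lemma}
\begin{proof}
Consider the graph on $Q$ with an edge $q\to q'$ whenever $q'$ occurs in a
rule for $q$. Cut each edge of $\mathcal B$ at which the strongly
connected component of the state changes. A branch meets at most $n$ of
the resulting pieces.

A piece has at most $n$ calls on any input node. Otherwise it has two
calls of one state $q'$ on that node. Let $q$ be the state at the root of
the piece. Replace the input subtree at that node by one of the same
colour on which $q'$ calls $q$; no change is needed if $q'=q$. This shows
that $q$ is doubling, a contradiction. Hence a piece has at most $n|t|$
nodes and at most $bn|t|$ pieces directly below it. The size bound
follows.

Next, a tree of calls with at most $n$ calls per node of $t$ has Strahler
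number at most $(2n+1)(\st(t)+1)$. To see this, choose a branch of $t$
such that all subtrees hanging off it have Strahler number below
$\st(t)$. The calls on this branch form a tree of Strahler number at most
$2n$, by Lemma~\ref{lem:st}(d). Use induction for the remaining calls, and
apply Lemma~\ref{lem:st}(b). Finally, apply Lemma~\ref{lem:st}(b) to the
at most $n$ successive levels of pieces.
\end{proof}

\begin{lemma}\label{lem:outtree}
Every subgraph $T$ of $G$ that is a tree directed away from its root
satisfies
\[
 \st(T)\le R,\qquad\text{where }R=b+(6b^2+1)(\st(\mathcal B)+1).
\]
\end{lemma}
\begin{proof}
For a call $H$, the intersection $T\cap H$ is empty or a tree. This is
because $H$ has a single entry, and a path that leaves $H$ cannot return.
Put $R_s=b+(6b^2+1)(s+1)$. For plain $H$ we have
$\st(T\cap H)\le b=R_{-1}$. We prove by induction on $s$ that
$\st(T\cap H)\le R_s$ whenever $H$ has Strahler number $s$ in
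$\mathcal B$.

Starting from $H_0=H$, follow the unique child of Strahler number $s$ for
as long as there is one. This gives a chain $H_0\supset\dots\supset H_m$.
Call the other immediate subcalls of the $H_i$ \emph{side calls}. In each
side call $H'$ we have $\st(T\cap H')\le R_{s-1}$.

From each $T\cap H'$ remove the nodes from which no exit of $H'$ can be
reached in $T$. The removed parts are full subtrees of $T\cap H$ of
Strahler number at most $R_{s-1}$. If nothing of $T\cap H$ remains, we are
done. Otherwise, what remains in a side call has at most $b$ leaves, all
of them exits. After suppressing its inner unary nodes, it has at most
$2b$ nodes.

Let layer $i$ consist of the remaining nodes in $H_i\setminus H_{i+1}$,
where $H_{m+1}=\emptyset$. A layer has at most $1+b+2b^2\le3b^2$ nodes,
and edges join equal or adjacent layers. The remaining tree has Strahler
number at most $6b^2$ by Lemma~\ref{lem:st}(d). Reattaching the removed
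parts gives $\st(T\cap H)\le6b^2+R_{s-1}+1=R_s$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:growth}]
Tameness is decidable, and Lemma~\ref{lem:exp} treats the case where it
fails. Suppose $p$ is tame.

For a node $\nu$ of $G$, let $d(\nu)$ be the largest number of divergences
of two maximal paths from $\nu$. By Lemma~\ref{lem:div},
$d(\nu)\le\delta$. The nodes reachable from $\nu$ by exactly one path form
a tree $T_\nu$. If an edge leaves $T_\nu$ and reaches $\nu'$, there are
two paths from $\nu$ to $\nu'$, so $d(\nu')<d(\nu)$. The unfolding at
$\nu$ consists of $T_\nu$ with the unfoldings at these nodes $\nu'$
attached. By induction on $d(\nu)$, using Lemmas~\ref{lem:st}(b) and
\ref{lem:outtree},
\[
 \st(p(t))+1\le(\delta+1)(R+1).
\]
Lemma~\ref{lem:calls} now gives a computable $c$.

It remains to check polynomial growth. A plain call has fewer than $b$
branching nodes. By Lemma~\ref{lem:calls}, $G$ therefore has $g=O(|t|^n)$
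nodes of out-degree at least $2$. Each $T_\nu$, with its outgoing edges
added as leaves, has at most $1+bg$ leaves. The same induction shows that
$p(t)$ has at most $(1+bg)^{\delta+1}$ leaves.
\end{proof}

\section{Minimal Counterexamples}\label{sec:min}

The results of this section hold for every normal program, whatever its
growth.

\subsection{Letter counts}
If $y_j$ is a simple parameter of $q$, then $P_j(q(t))$ is a single word.
Let $v(t)\in\NN^N$ record how often each letter occurs in each of these
words. Coordinates belonging to states of other colours are set to zero.

A simple parameter occurs once in the applicable right-hand side. By (N1),
the path to it passes through calls only at simple parameters. Hence
(\ref{eq:subst}) expresses its word as a product of letters and of words
of the same kind for the children. It follows that
\begin{equation}\label{eq:affine}
 v(\sigma(t_1,\dots,t_r))=M_1v(t_1)+\dots+M_rv(t_r)+a,
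\end{equation}
where the matrices $M_i$ and the vector $a$ depend only on $\sigma$ and
the colours of the $t_i$.

The \emph{spine} of a one-hole context is the path from its root to its
hole. The subtrees hanging off the spine are its \emph{side trees}. Once
the colour of the hole is fixed, a context $C$ acts on $v$ by an affine
map. By (\ref{eq:affine}), its linear part $M_C$ does not change when side
trees are replaced by trees of the same colours.

Put $h_0=|\Gamma|(N+1)$, and call a tree \emph{small} if its height is at
most $h_0$.

\begin{lemma}\label{lem:small}
Every $v(t)$ is an affine combination of vectors $v(t')$ with $t'$ small
and of the same colour as $t$.
\end{lemma}
\begin{proof}
For each colour take the affine hull of the vectors of trees of height at
most $h$. By (\ref{eq:affine}), the hulls for $h$ determine those for
$h+1$. So they remain fixed after the first step that changes none of
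them. Starting from the empty set, each can grow at most $N+1$ times.
\end{proof}

Affine combinations are not enough for us, because the matrix test has
$v(t)$ in its exponents. We use the affine form of the \emph{linear
Zariski topology} \cite{BS23}. Its closed sets in a finite-dimensional
rational vector space are the finite unions of affine subspaces.
Descending chains of closed sets stabilise, and affine maps are
continuous. The closure of a coset of a finitely generated additive
subgroup is its affine hull.

A \emph{character} is a map $\chi\colon\ZZ^N\to K$ of the form
$\chi(u)=\xi^{Mu}$ for an integer matrix $M$, in multi-index notation.

\begin{lemma}\label{lem:char}
Let $u\in\ZZ^N$ lie in the closure of $S\subseteq\ZZ^N$, and let
$\mathcal X$ be a finite set of characters. There are
$u_1,\dots,u_m\in S$ and $c_1,\dots,c_m\in K$ such that
\[
 \chi(u)=\sum_i c_i\,\chi(u_i)\qquad\text{for all }\chi\in\mathcal X.
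\]
\end{lemma}
\begin{proof}
By linear duality, it suffices to show that a $K$-linear combination of
characters that vanishes on $S$ vanishes at $u$. After clearing
denominators and expanding, the combination has the form
\[
 s\longmapsto\sum_i r_i\,(\xi,\zeta)^{L_i(s)},
\]
with finitely many $r_i\in\QQ$ and integer affine maps $L_i$. For
$s\in S$, let $H_s$ be the affine subspace defined by those equations
$L_i=L_j$ that hold at $s$. The terms that cancel at $s$ also cancel at
every integer point of $H_s$. There are only finitely many different
$H_s$. Their union is thus a closed set containing $S$, and so contains
$u$.
\end{proof}

\subsection{Removing forks}
A \emph{fork} of an input is a node with at least two children whose
subtrees are not small. We regard inputs with fewer forks as simpler,
however large they are.

\begin{proposition}\label{prop:dense}
One can compute $D$ such that, whenever $\st(t)\ge D$, the vector $v(t)$
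lies in the closure of
\[
 \{\,v(t')\mid t'\text{ has the colour of }t
     \text{ and fewer forks than }t\,\}.
\]
\end{proposition}
\begin{proof}
\emph{Finding a loop.} Put $\ell=2^{N+1}+3$. By Lemma~\ref{lem:st}(a), a
tree with $\st(t)\ge h_0+1+m$ has $m$ forks on one branch. The finite
Ramsey theorem gives a computable $D$ such that, for $\st(t)\ge D$, there
are forks $\nu_0,\dots,\nu_\ell$ in descending order on one branch with
the following properties. Their subtrees have the same colour. The linear
parts $M_{ij}$ of the contexts between $\nu_i$ and $\nu_j$, for $i<j$,
have the same rank $r$.

Since $M_{il}=M_{ij}M_{jl}$, equality of ranks shows that $I_i=\im M_{ij}$
does not depend on $j$, and that $E_j=\ker M_{ij}$ does not depend on $i$.
It also gives $E_i\cap I_i=0$ for $0<i<\ell$.

We claim that $E_j\cap I_i=0$ for some even indices $0<i<j<\ell$. Let
$\omega_i$ and $\eta_j$ be the exterior products of bases of $I_i$ and
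$E_j$. These spaces have complementary dimensions, so
$\eta_j\wedge\omega_i\ne0$ exactly when $E_j\cap I_i=0$. If the claim
fails, then on even indices $\eta_j\wedge\omega_i$ is zero for $i<j$ and
non-zero for $i=j$. The $2^N+1$ vectors
$\omega_2,\omega_4,\dots,\omega_{\ell-1}$ are then linearly independent.
This is impossible, as $\dim\bigwedge^r\QQ^N\le2^N$.

For such $i$ and $j$, write
\[
 t=X[U[V[t_0]]],
\]
where $U$ runs from $\nu_i$ to $\nu_{i+1}$ and $V$ from $\nu_{i+1}$ to
$\nu_j$. Since $j\ge i+2$, the fork $\nu_{i+1}$ is a node of $V$. Put
$E=\ker M_U$. The equation $E_j\cap I_i=0$ says that
$\ker(M_UM_VM_U)=E$. Therefore $M_VM_U$ induces an automorphism of
$\QQ^N/E$. We write $\bar u$ for the class of $u$ in this quotient.

\smallskip
\emph{Replacing its side trees.} Let $V_1,\dots,V_m$ be all the contexts
obtained from $V$ by replacing every side tree by a small tree of the same
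colour. The contexts $V$ and $V_e$ act by
\[
 u\mapsto M_Vu+a\qquad\text{and}\qquad u\mapsto M_Vu+a_e .
\]
The translation vector is an affine function of the vectors of the side
trees. By Lemma~\ref{lem:small}, $a$ is an affine combination of
$a_1,\dots,a_m$. Obtain one context $U_1$ from $U$ in the same way, and
put $W_e=V_e[U_1[\,\cdot\,]]$. Each $W_e$ induces an affine bijection
$g_e$ of $\QQ^N/E$. The map $g_eg_1^{-1}$ is translation by
$\bar a_e-\bar a_1$.

Let $Z$ be the closure of the orbit of $w=\overline{v(V_1[t_0])}$ under
the monoid generated by the $g_e$. The chain
$Z\supseteq g_eZ\supseteq g_e^2Z\supseteq\cdots$ consists of closed sets,
so it stabilises. Since $g_e$ is a bijection, $g_eZ=Z$. Hence $Z$ is
invariant under the translations by $\pm(\bar a_e-\bar a_1)$. Being
closed, it contains the translates of $w$ by all rational combinations of
these vectors. In particular,
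\[
 \overline{v(V[t_0])}=w+\bar a-\bar a_1\in Z .
\]
The affine map of $X[U[\,\cdot\,]]$ factors through $\QQ^N/E$. By
continuity, $v(t)$ lies in the closure of the vectors of the trees
\[
 t'=X[U[W_{e_1}[\cdots W_{e_s}[V_1[t_0]]\cdots]]],\qquad s\ge0 .
\]

\smallskip
\emph{Counting forks.} These trees have the colour of $t$. The contexts
$W_e$ and $V_1$ contribute no fork, since all their side trees are small.
No node of $X$ or $U$ becomes a new fork, since the child along the spine
was already not small in $t$. The fork $\nu_{i+1}$ has disappeared. Thus
each $t'$ has fewer forks than $t$.
\end{proof}

\subsection{Cancellation}
Let $p_1,p_2$ be nullary states of the same colour. A
\emph{counterexample} is an input $t$ with $p_1(t)\ne p_2(t)$.

\begin{theorem}\label{th:cancel}
Let $t$ be a counterexample with the least number of forks, and let
$\kappa=\max(\st(p_1(t)),\st(p_2(t)))$. Then
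\[
 \st(t)\le D+\log_2(3\kappa+2).
\]
\end{theorem}
\begin{proof}
Suppose not, and put $m=3\kappa+3$. By Lemma~\ref{lem:st}(a), we can write
$t=C[t_1,\dots,t_m]$ with disjoint subtrees satisfying $\st(t_l)\ge D$.
Put $k=2\kappa+1$. By Lemma~\ref{lem:sep}, some entry of $\rho_k(f(t))$ is
non-zero. For trees $u_l$ of the same colours as the $t_l$, let
$\Psi(u_1,\dots,u_m)$ be that entry of $\rho_k(f(C[u_1,\dots,u_m]))$.

\smallskip
\emph{Expanding $\Psi$.} Apply the rules to $p_i(C[u_1,\dots,u_m])$ until
all calls have reached the holes. The result is an expression built from
constructors and calls $q(u_l)[\cdots]$. Its shape does not depend on the
$u_l$, because their colours are fixed. By (\ref{eq:subst}), the
polynomial $P_0$ of its value is a sum of products, each read along a
downward path in the expression. The factors are
\begin{itemize}
\item a letter for each constructor passed;
\item $P_j(q(u_l))$ for each call passed at its $j$th argument;
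\item a last factor, which is a constant or some $P_0(q(u_l))$.
\end{itemize}

Such a product has at most $\kappa$ factors belonging to multiple
parameters. Indeed, $\st(F[\vec s\,])\ge\st(s_j)$ if $y_j$ occurs in $F$,
and $\st(F[\vec s\,])\ge\st(s_j)+1$ if it occurs at least twice. Apply
these inequalities along the path, with $u_l=t_l$.

Now apply $\rho_k$ and expand the chosen entry of each matrix product. The
matrices are upper triangular, so each resulting summand contains at most
$k$ off-diagonal entries. We obtain a fixed finite expansion
\begin{equation}\label{eq:expand}
 \Psi(u_1,\dots,u_m)=\sum_\alpha d_\alpha\prod_{l=1}^m
    \varphi_{\alpha,l}(u_l),\qquad d_\alpha\in K,
\end{equation}
where $\varphi_{\alpha,l}(u)$ is a product of entries of matrices
$\rho_k(P_j(q(u)))$.

Call $l$ \emph{active} in $\alpha$ if $\varphi_{\alpha,l}$ involves an
off-diagonal entry, a multiple parameter, or $P_0$. At most
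$k+\kappa+1=m-1$ indices are active. So every summand has an inactive
index $l$. For that index, $\varphi_{\alpha,l}(u)$ is a possibly empty
product of diagonal entries belonging to simple parameters. A diagonal
entry of the image of a word is the monomial recording its letter counts.
Hence
\[
 \varphi_{\alpha,l}(u)=\chi(v(u))
\]
for a character $\chi$. Let $\mathcal X$ be the finite set of characters
that arise in this way.

\smallskip
\emph{Cancelling the summands.} By Prop.~\ref{prop:dense} and
Lemma~\ref{lem:char}, for every $l$ there is a formal $K$-linear
combination
\[
 \tau_l=t_l-\sum_i c_{l,i}\,t_{l,i}
\]
on which $\chi\circ v$, extended linearly, vanishes for all
$\chi\in\mathcal X$. Here each $t_{l,i}$ has the colour of $t_l$ and fewer
forks. Extend $\Psi$ multilinearly. In (\ref{eq:expand}), each summand is
annihilated at its inactive index, so
\[
 \Psi(\tau_1,\dots,\tau_m)=0 .
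\]
Expanding the left-hand side gives $\Psi(t_1,\dots,t_m)\ne0$ plus terms in
which at least one $t_l$ is replaced by some $t_{l,i}$. One of these
further terms must be non-zero, and its input is a counterexample. The
$t_l$ are not small, so replacing them creates no fork in $C$. This
counterexample has fewer forks than $t$, a contradiction.
\end{proof}

\section{Decidability of Equivalence}\label{sec:dec}

We now play the two bounds against each other.

\begin{proposition}\label{prop:bound}
Let $p_1,p_2$ be nullary states of the same colour in a normal program,
both of polynomial leaf growth. One can compute $h$ and $k$ such that the
following are equivalent, where $t$ ranges over the trees of that colour.
\begin{enumerate}
\item $p_1(t)=p_2(t)$ for all $t$.
\item $\rho_k(f(t))=0$ for all $t$.
\item $p_1(t)=p_2(t)$ for all $t$ with $\st(t)\le h$.
\end{enumerate}
\end{proposition}
\begin{proof}
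Let $c$ satisfy Thm.~\ref{th:growth} for both states. Compute the largest
natural number $h$ such that
\[
 h\le D+\log_2\bigl(3c(h+1)+2\bigr),
\]
and put $k=2c(h+1)+1$. Clearly (1) implies (2). If $\st(t)\le h$, both
outputs have Strahler number at most $c(h+1)$, so (2) implies (3) by
Lemma~\ref{lem:sep}. If (1) fails, choose a counterexample with the least
number of forks. By Thms.~\ref{th:growth} and \ref{th:cancel}, its
Strahler number satisfies the displayed inequality. Hence (3) fails.
\end{proof}

\begin{theorem}\label{th:main}
There is an algorithm that, given two programs and a regular set $L$ of
inputs, determines which of them have polynomial leaf growth on $L$. If at
least one does, it decides whether they are equivalent on $L$.
\end{theorem}
\begin{proof}
Normalise by Lemma~\ref{lem:normal}, and apply Thm.~\ref{th:growth} to the
two nullary states for each colour class contained in $L$. If exactly one
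program has polynomial leaf growth on $L$, the programs are inequivalent.
If both have, compute $k$ for each of these colours by
Prop.~\ref{prop:bound}, and decide its condition (2) by
Prop.~\ref{prop:hilbert}.
\end{proof}

\begin{corollary}
Equivalence of total deterministic macro tree transducers with regular
look-ahead is decidable when one of them has polynomial size increase.
\end{corollary}

\begin{corollary}\label{cor:cyclic}
Given two strict programs, one of which has polynomial leaf growth on
finite inputs, it is decidable whether they return bisimilar results on
all cyclic inputs.
\end{corollary}
\begin{proof}
Combine Prop.~\ref{prop:cyclic} and Thm.~\ref{th:main}.
\end{proof}

\section{Comparing Folds: Examples}\label{sec:ex}

An expression such as \texttt{upto(t)[0,nil]} defines a main state by
unfolding its calls once. We use such expressions freely below.

\begin{example}
The programs in (\ref{eq:intro}) have quadratic size increase and linear
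leaf growth, so Thm.~\ref{th:main} applies. Their strict extensions are
\emph{not} equivalent on cyclic trees. On
$\mathsf{cy}(x.\texttt{node}(\texttt{leaf},x))$, the first produces the
infinite list $0,1,2,\dots$ and the second produces $\bot$. The finite
input $\texttt{node}(\texttt{leaf},\bot)$ already shows a difference, as
Prop.~\ref{prop:cyclic} predicts.
\end{example}

\begin{example}
The following program grafts a tree onto each of its own leaves.
\begin{verbatim}
  graft(leaf)[y]      = y
  graft(node(l,r))[y] = node(graft(l)[y], graft(r)[y])
  square(t)           = graft(t)[graft(t)[leaf]]
\end{verbatim}
It squares the number of leaves and doubles the Strahler number. The
parameter of \texttt{graft} occurs unboundedly often, at the leaves of a
tree of arbitrary shape. Thus polynomial growth alone gives no constant
bound on the Strahler numbers of outputs, which is why
\S\ref{sec:min} is needed. Thm.~\ref{th:main} decides whether any given
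program computes \texttt{square}.
\end{example}

\begin{example}
Let $F$ be binary and let $c,d$ be distinct constants. Define
$s_0=c$, $s'_0=d$ and
\[
 s_{i+1}=F(F(c,s_i),F(s'_i,c)),\qquad
 s'_{i+1}=F(F(c,s'_i),F(s_i,c)).
\]
With $\alpha=(F,1)$ and $\beta=(F,2)$, we have
\[
 P_0(s_i)-P_0(s'_i)=(\alpha\beta-\beta\alpha)^i(c-d).
\]
A commutator of upper triangular matrices is strictly upper triangular, so
$\rho_k$ fails to separate $s_i$ and $s'_i$ for $i>k$. These trees are
produced by a fold on unary numerals, which have Strahler number $0$.
Hence the bound of Thm.~\ref{th:growth} cannot be extended to exponential
growth.
\end{example}

\section{Related work}\label{sec:related}

\subsection{Polynomial ideals and substitution}
The use of inductive ideals as proofs of equivalence is due to Seidl,
Maneth and Kemper \cite{SMK18}; see also \cite{BDSW17}. Boiret,
Pi\'orkowski and Schmude \cite{BPS18} showed that adding substitution of
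polynomials makes the corresponding problem undecidable. Schmude
\cite{Sch21} identified decidable restrictions on substitution. We turn
substitution into non-commutative multiplication, and then compute a
matrix size that suffices for the given programs.

For more expressive languages, equivalence is known to be undecidable.
This holds for higher-order recursion schemes \cite{XS26} and for the
polyregular $\lambda$-calculus at higher-order types \cite{BFS26}.

\subsection{Growth and matrix semigroups}
The doubling condition in \S\ref{sec:growth} is the criterion for
exponential ambiguity studied by Weber and Seidl \cite{WS91}. Gallot,
Lhote and Nguy\~{\^e}n \cite{GLN25} develop such criteria for tree
automata, and decide polynomial size-to-height increase for macro tree
transducers. Our proof needs a bound on the Strahler number instead.

The search for an invertible loop in Prop.~\ref{prop:dense} follows the
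pumping theory of matrix products initiated by Jacob \cite{Jac80}. Exterior
algebra is used in a similar way in \cite{HOPW18}. Closures by finite
unions of subspaces appear in the work of Bell and Smertnig on weighted
automata \cite{BS23}. The new use of these tools is to remove forks from an
input and, through Thm.~\ref{th:cancel}, from a counterexample.

\section{Conclusion}\label{sec:conc}

For folds with accumulating parameters we have proved:
\begin{itemize}
\item[{[I]}] Polynomial leaf growth is decidable, and makes the Strahler
number of the output at most linear in that of the input
(Thm.~\ref{th:growth}).
\item[{[II]}] A counterexample with fewest forks has Strahler number at
most logarithmic in that of its outputs, up to a computable additive
constant (Thm.~\ref{th:cancel}).
\item[{[III]}] Equivalence is decidable when one program has polynomial
leaf growth, on finite inputs (Thm.~\ref{th:main}) and on cyclic inputs
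(Cor.~\ref{cor:cyclic}).
\end{itemize}
We have not treated rules that themselves contain $\mathsf{cy}$, or
datatypes with the branching axioms of \cite{Ham17}, and we give no
complexity bound. The main remaining problem is equivalence when both
programs produce exponentially many leaves. Result [II] holds there too,
but [I] would have to be replaced by a different argument.

\end{document}
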